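\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\chr}{char}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hyp}{\mathcal{H}}
\newcommand{\qf}[1]{\left\langle #1\right\rangle}
\newcommand{\podd}{\phi^{\mathrm{odd}}_n}
\newcommand{\peven}{\phi^{\mathrm{even}}_n}

\begin{document}

\title[Invariant forms for twisted forms of $\SL_2$]{A short computation of the invariant forms\\ for twisted forms of $\SL_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garibaldi determined the invariant quadratic form on each Weyl module of even highest weight for a group of type $A_1$ over any field. We give a shorter proof. In characteristic $\ne 2$, the quaternions $i$ and $j$ cut the module into four eigenspaces, and in the split algebra $i+j$ exchanges two of them. This one isometry replaces the generic quaternion algebra, Springer's theorem, and the count of binomial coefficients modulo odd primes in the original argument. Characteristic $2$ is included.
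\end{abstract}

\maketitle

An absolutely irreducible orthogonal representation determines its invariant quadratic form up to a scalar, but gives no recipe for finding it. For groups of type $A_1$ the form was found by Garibaldi \cite{G}, who treated Weyl modules in every characteristic. The aim of this note is to obtain his results from linear algebra over a quadratic extension.

Let $Q$ be a quaternion algebra over a field $k$, split or not, and let $\SL(Q)$ be the algebraic group of its elements of norm $1$. Fix a positive even integer $n=2r$. We denote by $V(n)$ the Weyl module of $\SL(Q)$ with highest weight $n$; it is constructed in \S\ref{twist}. Invariance always refers to the algebraic group, and not just to its $k$-points.

\smallskip

We give the statements for $\chr k\ne2$ first, and leave those for characteristic $2$ to \S\ref{char2}. The letter $Q$ also stands for the norm form, and $Q'$ for its restriction to the quaternions of trace zero. Put
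\[
\peven:=\bigoplus_{\substack{0\le m<r\\ m\text{ even}}}\qf{\binom nm},
\qquad
\podd:=\bigoplus_{\substack{0\le m<r\\ m\text{ odd}}}\qf{\binom nm}.
\]
An entry of a diagonal form is allowed to vanish in $k$, so our forms may be degenerate. The symbol $\cong$ denotes an isometry of the whole spaces, radicals included.

\begin{thmA}[Garibaldi; $\chr k\ne2$]
The module $V(n)$ carries an $\SL(Q)$-invariant symmetric bilinear form $f$ with
\[
f\cong\qf2\cdot\podd\cdot Q\ \oplus\
\begin{cases}
\qf{\binom nr}&\text{for $r$ even,}\\[2pt]
\qf{\binom nr}\cdot Q'&\text{for $r$ odd.}
\end{cases}
\]
\end{thmA}

It comes with a companion in which no group appears.

\begin{thmB}[Garibaldi; $\chr k\ne2$]
If $r$ is even, then $\peven\cong\podd$. If $r$ is odd, then $\peven\cong\podd\oplus\qf{2\binom nr}$.
\end{thmB}

For example, when $n=6$ Theorem B amounts to $\qf{1,15}\cong\qf{6,10}$. Our proof produces the isometry, which in this case is, up to sign, the substitution in
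\[
\Bigl(\frac{3u+5w}2\Bigr)^2+15\Bigl(\frac{u-w}2\Bigr)^2=6u^2+10w^2.
\]

The only earlier proof that we know is the one in \cite{G}, which has four steps. Galois descent expresses $f$, for nonsplit $Q=(a,b)$, in terms of both $\peven$ and $\podd$. Next $a$ and $b$ are taken to be indeterminates, and the symmetry $(a,b)\cong(b,a)$ together with two applications of Springer's theorem gives Theorem B up to Witt equivalence of nondegenerate parts. A count of base-$p$ digits, resting on Kummer's theorem, then shows that the radicals have equal dimension. Finally, split $Q$ is treated by a separate computation.

We keep Garibaldi's first step, written so that one formula covers every $Q$ and every characteristic. The idea of interchanging $a$ and $b$ is also his. What we add is that, for $a=b$, the interchange is carried out by the element $i+j$ of $Q$, which acts on $V(n)$ and permutes the eigenspaces of $i$ and $j$. This gives an actual isometry, so the other three steps are not needed. Passing to an elementary abelian $2$-subgroup and using its normalizer is a familiar device in the theory of invariants \cite{Se}. The action of $i+j$ on symmetric tensors is also well known, under the name of the Krawtchouk matrix \cite[\S3]{FK}; see Remark \ref{kraw}.

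\smallskip

In \S\S\ref{split} and \ref{twist} the field is arbitrary. In \S\S\ref{eigen}--\ref{pfA} its characteristic is not $2$, and in \S\ref{char2} it is $2$. No result of \cite{G} is used in the proofs.

\section{The split module}\label{split}

Let $x,y$ be the standard basis of $\Z^2$. For $0\le m\le n$, let $e_m\in(\Z^2)^{\otimes n}$ be the sum of the $\binom nm$ words in $x,y$ that contain $y$ exactly $m$ times. The $e_m$ are a basis of the lattice $L$ of symmetric tensors, and $L\otimes k$ is the Weyl module of $\SL_2$ with highest weight $n$. (In the symmetric power, $e_m$ becomes $\binom nm x^{n-m}y^m$, the basis vector used in \cite[\S2]{G}.) We extend the action to $\GL_2$ by
\[
\rho(g):=\det(g)^{-r}g^{\otimes n},
\]
so that scalar matrices act trivially.

Let $\omega$ be the alternating form on $\Z^2$ with $\omega(x,y)=1$, and let $f$ be the restriction of $\omega^{\otimes n}$ to $L$. It is symmetric because $n$ is even. A word with $m$ letters $y$ pairs to $(-1)^m$ with the word obtained by exchanging $x$ and $y$, and to $0$ with all other words. So for $v=\sum z_me_m$ we have
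\begin{equation}\label{qsplit}
q(v):=\tfrac12f(v,v)=\sum_{m<r}(-1)^m\binom nm z_mz_{n-m}+(-1)^r\,\frac12\binom nr z_r^2 .
\end{equation}
The coefficients are integers, as $\frac12\binom nr=\binom{n-1}{r-1}$. Since $g$ multiplies $\omega$ by $\det g$, we have $q(g^{\otimes n}v)=\det(g)^nq(v)$. This is an identity of polynomials over $\Z$, so $\rho(g)$ preserves $q$ and its polar form $f$ over every commutative ring.

\section{The twisted module}\label{twist}

Write $Q=K\oplus Kj$, where $K$ is a quadratic \'etale $k$-algebra with conjugation $z\mapsto\bar z$ and norm $N$, and where $j^2=b\in k^\times$ and $jz=\bar zj$. We allow $K=k\times k$. The assignments
\[
z\mapsto\begin{pmatrix}z&0\\0&\bar z\end{pmatrix},\qquad
j\mapsto\begin{pmatrix}0&b\\1&0\end{pmatrix}
\]
embed $Q$ in $M_2(K)$ and identify $Q\otimes K$ with $M_2(K)$. Let a bar on a matrix or a vector conjugate its entries. Then $j\bar g=gj$ for every $g\in Q$, as one sees on the generators. It follows that the semilinear involution $v\mapsto\rho(j)\bar v$ of $L\otimes K$ commutes with $\rho(g)$ for all $g\in Q^\times$. Hence
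\[
V:=\{v\in L\otimes K\mid\rho(j)\bar v=v\}
\]
is stable under $Q^\times$. The same holds after tensoring with any commutative $k$-algebra, so $V$ is a representation of $\SL(Q)$. By descent along $K/k$ we have $V\otimes_kK=L\otimes K$. Thus $V$ is the $k$-form $V(n)$ of the Weyl module. (Such a $k$-form is unique up to isomorphism, by the Noether--Deuring theorem.)

From $jx=y$, $jy=bx$ and $\det j=-b$ we get $\rho(j)e_m=(-1)^rb^{m-r}e_{n-m}$. So $\sum z_me_m$ lies in $V$ exactly when
\[
z_{n-m}=(-1)^rb^{m-r}\bar z_m\qquad\text{for all $m$.}
\]
We may therefore take as coordinates on $V$ arbitrary elements $z_0,\dots,z_{r-1}\in K$ and an element $z_r\in K$ with $\bar z_r=(-1)^rz_r$. Substituting in \eqref{qsplit} gives
\begin{equation}\label{qtwist}
q(v)=\sum_{m<r}(-b)^{m-r}\binom nm N(z_m)+\frac12\binom nr N(z_r).
\end{equation}
In particular $q$ and $f$ take values in $k$ on $V$. By \S\ref{split}, they are invariant under both $\SL(Q)$ and $Q^\times$.

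\section{Four eigenspaces}\label{eigen}

Suppose that $\chr k\ne2$. Then $K=k\oplus k\alpha$ with $\alpha^2=a\in k^\times$ and $\bar\alpha=-\alpha$, and $N=\qf{1,-a}$ in this basis. Let $i=\left(\begin{smallmatrix}\alpha&0\\0&-\alpha\end{smallmatrix}\right)$ be the corresponding element of $Q$, so that $Q$ is the algebra $(a,b)$ and
\[
Q=\qf{1,-a,-b,ab},\qquad Q'=\qf{-a,-b,ab}.
\]
We have $\rho(i)e_m=(-1)^{m-r}e_m$, and $\rho(j)v=\bar v$ for $v\in V$. In coordinates,
\[
\rho(i)\colon z_m\mapsto(-1)^{m-r}z_m,\qquad \rho(j)\colon z_m\mapsto\bar z_m .
\]
These are commuting involutions that preserve $f$. So $V$ is the orthogonal sum of the four subspaces $V_{\sigma\tau}$ on which $\rho(i)$ and $\rho(j)$ act by the signs $\sigma$ and $\tau$.

The sign $\sigma$ selects the indices $m$ with $(-1)^{m-r}=\sigma$. The sign $\tau$ says whether the $z_m$ lie in $k$ or in $k\alpha$. The coordinate $z_r$ belongs to $V_{++}$ if $r$ is even and to $V_{+-}$ if $r$ is odd. As $f(v,v)=2q(v)$, we read off the restrictions of $f$ from \eqref{qtwist}:
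\begin{equation}\label{table}
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|c|c}
&r\text{ even}&r\text{ odd}\\ \hline
V_{++}&\qf2\peven\oplus\qf{\binom nr}&\qf2\podd\\
V_{+-}&\qf{-a}\qf2\peven&\qf{-a}\bigl(\qf2\podd\oplus\qf{\binom nr}\bigr)\\
V_{-+}&\qf{-b}\qf2\podd&\qf{-b}\qf2\peven\\
V_{--}&\qf{ab}\qf2\podd&\qf{ab}\qf2\peven
\end{array}
\end{equation}

\section{Proof of Theorem B}\label{pfB}

The statement does not involve $Q$, so we are free to take $a=b=1$. The element $h:=i+j$ then satisfies
\[
h^2=2,\qquad hi=jh,\qquad hj=ih.
\]
So $h\in Q^\times$, and $\rho(h)$ is an isometry of $V$ that interchanges $V_{+-}$ and $V_{-+}$. The two middle rows of \eqref{table} are therefore isometric. Multiplying them by $\qf{-2}$ gives Theorem B. \qed

\begin{rmk}\label{kraw}
Setting $\alpha=1$ identifies this $V$ with $L\otimes k$ and turns $h$ into the Hadamard matrix $\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$. The matrix of $\rho(h)$ is then $(-2)^{-r}$ times a transposed Krawtchouk matrix; compare \cite[\S3]{FK}, where the relations $hi=jh$ and $hj=ih$ also appear. We have divided only by $2$, so Theorem B holds over $\Z[1/2]$.
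\end{rmk}

\section{Proof of Theorem A}\label{pfA}

Let $a$ and $b$ be arbitrary again. We use Theorem B to eliminate $\peven$ from \eqref{table} and add up the four rows. For $r$ even the result is
\[
f\cong\qf{1,-a,-b,ab}\qf2\podd\oplus\qf{\tbinom nr}.
\]
For $r$ odd we have $\qf2\peven\cong\qf2\podd\oplus\qf{\binom nr}$, and the result is
\[
f\cong\qf2\podd\oplus\qf{-a,-b,ab}\Bigl(\qf2\podd\oplus\qf{\tbinom nr}\Bigr).
\]
These are the two forms in Theorem A. \qed

\section{Theorems A and B in characteristic 2}\label{char2}

Now let $\chr k=2$, and let $s$ be the sum of the binary digits of $n$. Both results below are from \cite[\S7]{G}. We follow the outline given there, using \eqref{qtwist} for split and nonsplit $Q$ alike and avoiding Kummer's theorem.

\begin{thmB}[Garibaldi; $\chr k=2$]
The form $\podd$ vanishes, and $\peven$ is the orthogonal sum of a zero form and $2^{s-1}$ copies of $\qf1$.
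\end{thmB}

\begin{proof}
Write $n$ as a sum of $s$ distinct powers $2^d$, each with $d\ge1$. Modulo $2$ we have $(1+t)^n=\prod_d(1+t^{2^d})$, which is a sum of $2^s$ distinct even powers of $t$. So $\binom nm$ is odd for exactly $2^s$ values of $m$, all of them even. These values are symmetric about $r$, and $r$ is not among them because $\binom nr$ is even. Hence $2^{s-1}$ of them are less than $r$.
\end{proof}

Here $K=k\oplus k\alpha$ with $\alpha^2+\alpha=a\in k$, and $N(u+w\alpha)=u^2+uw+aw^2$. Write $[c]$ for the quadratic form $ct^2$ on $k$, and $\Hyp$ for the hyperbolic plane. The norm form on the quaternions of trace zero is $Q'=[1]\oplus\qf bN$.

\begin{thmA}[Garibaldi; $\chr k=2$]
The module $V(n)$ carries an $\SL(Q)$-invariant quadratic form $q$ with
\[
q\cong\begin{cases}
Q'&\text{for $n=2$,}\\
[1]\oplus\Hyp\oplus(n-2)[0]&\text{for $n=4,8,16,\dots$,}\\
2^{s-1}\Hyp\oplus(n+1-2^s)[0]&\text{for $n$ not a power of $2$.}
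\end{cases}
\]
\end{thmA}

\begin{proof}
Summing half a row of Pascal's triangle gives
\[
\sum_{m<r}\binom nm+\frac12\binom nr=2^{n-1}.
\]
The right side is even, so $\frac12\binom nr\equiv2^{s-1}\pmod2$ by Theorem B. In \eqref{qtwist} the coordinate $z_r$ runs over $k$. The terms with $m<r$ that survive are $2^{s-1}$ in number and have $m$ even, so each is isometric to $\qf{b^r}N$. Thus, apart from a zero form, $q$ is
\[
[1]\oplus\qf{b^r}N\quad\text{if $s=1$,}\qquad\quad
2^{s-1}\text{ copies of }\qf{b^r}N\quad\text{if $s\ge2$.}
\]
For $n=2$ this is $Q'$. For $s=1$ and $n\ge4$, the integer $r$ is even, and $[1]\oplus N\cong[1]\oplus\Hyp$ because
\[
t^2+u^2+uw+aw^2=(t+u)^2+w(u+aw).
\]
For $s\ge2$ we group the copies in pairs. Each pair is a nonsingular form that vanishes on the diagonal, a subspace of half its dimension, so it is $\Hyp\oplus\Hyp$. In every case the dimension of the zero form follows from $\dim V=n+1$.
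\end{proof}

\end{document}
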